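\documentclass[conference,onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{property}{Property}
\newtheorem{corollary}{Corollary}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Pc}{\mathrm{P}_{\mathrm{c}}^{(n)}}
\newcommand{\FA}{F_{\mathrm{A}}}

\begin{document}

\title{Exponent Function for Wyner--Ziv Source Coding:\\
A Short Proof by Induction on the Block Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In source coding with side information at the decoder, the probability of
meeting a prescribed distortion level decays exponentially when the rate is
below the rate distortion function. Oohama established this through the
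explicit bound $5\exp\{-nF(R,\Delta|p_{XY})\}$. In this paper we give a short
proof of his bound, with the factor $5$ removed. We apply H\"older's
inequality to the code and reduce the resulting sum to a single letter by
induction on the block length. No change of measure on blocks, no entropy of
a block and no Markov chain is needed. A single-letter identity then gives
the function $F$. The strong converse theorem, with a deviation of order
$n^{-1/2}$ from the rate distortion region, follows as a corollary.
\end{abstract}

\section{Source Coding with Side Information at the Decoder}

Throughout, $\cX$, $\cY$, $\cZ$ are finite alphabets, logarithms are natural,
and $\bar a=1-a$. The pairs $(X_t,Y_t)$, $t=1,2,\ldots$, are independent with
common distribution $p_{XY}$ on $\cX\times\cY$. Sums over $y$ run over the
support of $p_Y$. A code of block length $n$ consists of two maps
\[
\varphi^{(n)}:\cX^n\to\{1,\ldots,M_n\},\qquad
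\psi^{(n)}:\{1,\ldots,M_n\}\times\cY^n\to\cZ^n,
\]
and its output is $Z^n=\psi^{(n)}(\varphi^{(n)}(X^n),Y^n)$. Given
$d:\cX\times\cZ\to[0,\infty)$ with largest value $d_{\max}$, put
$d(x^n,z^n)=\sum_{t=1}^n d(x_t,z_t)$. The probability of correct decoding at
level $\Delta$ is
\[
\Pc=\Pc(\varphi^{(n)},\psi^{(n)};\Delta)=\Pr\{d(X^n,Z^n)\le n\Delta\}.
\]
In \cite{oohama} this event is defined with a strict inequality, so our upper
bounds apply to that definition too.

Let $\cR(p_{XY})$ be the set of pairs $(R,\Delta)$ such that
\[
R\ge I(X;U|Y),\qquad \Delta\ge\E\, d(X,Z)
\]
for some $(U,X,Y,Z)$ with $(X,Y)\sim p_{XY}$, $|\cU|\le|\cX|+1$,
$U\leftrightarrow X\leftrightarrow Y$ and
$X\leftrightarrow(U,Y)\leftrightarrow Z$. The classical result on this system
is as follows.

\begin{theorem}[Wyner and Ziv \cite{wz}; see also \cite{ck}]\label{th:wz}
The set $\cR(p_{XY})$ is closed and convex. It is the region of rate and
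distortion pairs achievable under the average distortion criterion.
\end{theorem}

Oohama \cite{oohama} bounded $\Pc$ for pairs outside this region, and thereby
proved the strong converse theorem. Our aim is a short and self-contained
proof of his bound. Theorem~\ref{th:wz} will be used only for the corollary.

\section{Main Result}

We begin with the exponent function of \cite{oohama}. Let $\mathcal{Q}$ be the
set of distributions $q=q_{UXYZ}$ with $|\cU|\le|\cX||\cY||\cZ|$ and with
$q_{XY}$ supported within the support of $p_{XY}$. (Dropping the support
condition could only decrease the function $F$ below.) On the support of $q$
define
\begin{align*}
L_1&=\log\frac{q_X(x)}{p_X(x)}
 +\log\frac{q_{Y|XU}(y|x,u)}{p_{Y|X}(y|x)}
 +\log\frac{q_{X|UYZ}(x|u,y,z)}{q_{X|UY}(x|u,y)},\\
L_2&=\log\frac{q_{X|UY}(x|u,y)}{p_{X|Y}(x|y)}.
\end{align*}
For $\alpha,\mu\in(0,1]$ and $\lambda>0$, put
\begin{align}
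\omega_q^{(\alpha,\mu)}
 &=\bar\alpha L_1+4\alpha\,[\,\bar\mu L_2+\mu\, d(x,z)\,],\label{eq:omega}\\
\Omega^{(\alpha,\mu,\lambda)}(p_{XY})
 &=\inf_{q\in\mathcal{Q}}
 \Bigl\{-\log\E_q\exp\bigl(-\lambda\omega_q^{(\alpha,\mu)}\bigr)\Bigr\},
 \nonumber\\
F(R,\Delta|p_{XY})
 &=\sup_{\alpha,\mu,\lambda}
 \frac{\Omega^{(\alpha,\mu,\lambda)}(p_{XY})
       -4\alpha\lambda(\bar\mu R+\mu\Delta)}{1+4(1-\alpha\mu)\lambda}.
 \label{eq:F}
\end{align}
The factor $\bar\mu$ in (\ref{eq:omega}) is missing from the displayed
definition in \cite{oohama}. This is a misprint: the factor is present in
Property~4~c) of that paper and in the proofs of its Propositions 1 and 2.
Without it the bound would be false, as Appendix~B shows.

We next introduce a second exponent function, which the proof produces
directly. Fix $r\ge1$ and $s\ge0$, and write
\[
k(x^n,y^n,z^n)=\prod_{t=1}^n p_{X|Y}(x_t|y_t)\,e^{-s\,d(x_t,z_t)}.
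\]
For a function $v:\cX^n\to[0,\infty)$, define
\[
\Gamma_n(v)=\sum_{y^n}p_{Y^n}(y^n)\max_{z^n}
 \Bigl[\sum_{x^n}k(x^n,y^n,z^n)\,v(x^n)^{1/r}\Bigr]^r .
\]
Then $\Gamma_n(\theta v)=\theta\,\Gamma_n(v)$ for $\theta\ge0$. Put
\begin{align}
K=K_{r,s}&=\max_{w}\sum_{u}\Gamma_1\bigl(w(u|\cdot)\bigr),\label{eq:K}\\
\FA(R,\Delta|p_{XY})&=\sup_{r\ge1,\ s\ge0}
 \Bigl\{-\frac1r\log K_{r,s}-\Bigl(1-\frac1r\Bigr)R-s\Delta\Bigr\},
 \label{eq:FA}
\end{align}
where $w$ ranges over the channels from $\cX$ to a set $\cU$ of $|\cX|$
letters. The maximum is attained by compactness, and $K>0$. The following
property says that a larger $\cU$ gives nothing more. It is proved in
Appendix~A.

\begin{property}\label{pr:card}
Every finite family of functions $v_u:\cX\to[0,\infty)$ satisfies
\[
\sum_u\Gamma_1(v_u)\le K\max_x\sum_u v_u(x).
\]
\end{property}

We can now state the result.

\begin{theorem}\label{th:main}
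For any $p_{XY}$, any $R,\Delta\ge0$, any $n\ge1$ and any code with
$\frac1n\log M_n\le R$,
\begin{equation}\label{eq:main}
\Pc\le\exp\{-n\FA(R,\Delta|p_{XY})\}\le\exp\{-nF(R,\Delta|p_{XY})\}.
\end{equation}
\end{theorem}

The main theorem of \cite{oohama} (Theorem~3 there) is the outer inequality
of (\ref{eq:main}) with an additional factor $5$ on the right.

The original proof combines an information spectrum bound with a recursive
choice of tilted distributions. Tyagi and Watanabe \cite{tw} gave a much
shorter proof of the strong converse by a change of measure. Watanabe
\cite{watanabe} sharpened it and determined the exact exponent. These two
arguments are the closest earlier work, and the simplest known to us that
give an explicit exponent. They condition the source on correct decoding and
single-letterize the resulting dependent variables. This takes a
superadditivity inequality for entropy plus divergence, the Csisz\'ar sum
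identity for the soft Markov constraints, and a time-sharing variable. A
cardinality bound is also needed, and to reach (\ref{eq:F}) one must then
compare the two single-letter expressions. A variant based on typical sets is
given in \cite{hws}, and the second-order asymptotics are treated in
\cite{zhou}.

Our proof keeps a cardinality bound (Property~\ref{pr:card}) and a
single-letter comparison (Proposition~\ref{pro:compare}). Everything else is
replaced by one use of H\"older's inequality and the induction in
Proposition~\ref{pro:induction}, whose only estimate is that a maximum of
sums is at most the sum of the maxima. We do not claim that $\FA$ is the exact
exponent.

Several ingredients have known sources. The H\"older step follows the pattern
of Arimoto's converse for channels \cite{arimoto}. Treating one coordinate at
a time is the classical way to tensorize norm inequalities
\cite{bonami,beckner}, and such inequalities were used for other strong
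converses in \cite{lccv}. Property~\ref{pr:card} has the form of Pietsch's
definition of an absolutely $r$-summing operator \cite{pietsch}. The tilting
in Proposition~\ref{pro:compare} is the usual device for comparing an exponent
of Arimoto's form with one written in terms of divergences; see
\cite{oohama15}. We have not found the function $\FA$ or
Proposition~\ref{pro:induction} in the literature.

The strong converse theorem can be read off from $\FA$. Put
\[
R^{(\mu)}=\min_{(R,\Delta)\in\cR(p_{XY})}(\bar\mu R+\mu\Delta),
\qquad c=|\cX|+e^{d_{\max}}.
\]

\begin{corollary}\label{co:strong}
Let $R,\Delta\ge0$ and $\mu\in[0,1]$. If
$\delta=R^{(\mu)}-\bar\mu R-\mu\Delta>0$, then
\[
\FA(R,\Delta|p_{XY})\ge\frac{\delta^2}{6c}.
\]
In particular $\FA>0$ outside $\cR(p_{XY})$. Moreover, if a code has
$\frac1n\log M_n\le R$ and $\Pc\ge1-\varepsilon>0$, then
\[
(R+\kappa_n,\Delta+\kappa_n)\in\cR(p_{XY}),\qquad
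\kappa_n=\sqrt{\frac{6c}{n}\log\frac1{1-\varepsilon}}.
\]
\end{corollary}

\section{Proof of the Main Result}

We first bound $\Pc$ in terms of $\Gamma_n$. For $m=1,\ldots,M_n$, let
$\mathbf{1}_m$ be the indicator function of $\{x^n:\varphi^{(n)}(x^n)=m\}$.

\begin{lemma}\label{lm:holder}
For any code, any $r\ge1$ and any $s\ge0$,
\[
\Pc\le e^{ns\Delta}M_n^{1-1/r}
 \Bigl[\sum_m\Gamma_n(\mathbf{1}_m)\Bigr]^{1/r}.
\]
\end{lemma}

\begin{IEEEproof}
Put $g(m,y^n)=\sum_{x^n}k\bigl(x^n,y^n,\psi^{(n)}(m,y^n)\bigr)
\mathbf{1}_m(x^n)$. Then
\begin{align*}
e^{-ns\Delta}\Pc
&\le\E\,e^{-s\,d(X^n,Z^n)}=\sum_{m,y^n}p_{Y^n}(y^n)\,g(m,y^n)\\
&\overset{\rm(a)}{\le}M_n^{1-1/r}
 \Bigl[\sum_{m,y^n}p_{Y^n}(y^n)\,g(m,y^n)^r\Bigr]^{1/r}
\overset{\rm(b)}{\le}M_n^{1-1/r}
 \Bigl[\sum_m\Gamma_n(\mathbf{1}_m)\Bigr]^{1/r}.
\end{align*}
Step (a) is H\"older's inequality for the weights $p_{Y^n}(y^n)$ on the pairs
$(m,y^n)$, whose total is $M_n$. Step (b) uses
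$\mathbf{1}_m=\mathbf{1}_m^{1/r}$ and replaces the decoder's output by the
maximizing $z^n$.
\end{IEEEproof}

The next proposition is the whole of the single-letterization. The idea is to
sum out $x_n$ and to absorb $y_n$ into the index of the family.

\begin{proposition}\label{pro:induction}
For any $n\ge1$, every finite family of functions $v_u:\cX^n\to[0,\infty)$
satisfies
\[
\sum_u\Gamma_n(v_u)\le K^n\max_{x^n}\sum_u v_u(x^n).
\]
\end{proposition}

\begin{IEEEproof}
The case $n=1$ is Property~\ref{pr:card}. For $n\ge2$, define functions on
$\cX^{n-1}$ by
\[
v_{u,y}(x^{n-1})=p_Y(y)\max_z
 \Bigl[\sum_x k(x,y,z)\,v_u(x^{n-1},x)^{1/r}\Bigr]^r .
\]
Whatever $z_n$ is, we have
$p_Y(y_n)^{1/r}\sum_{x_n}k(x_n,y_n,z_n)v_u(x^n)^{1/r}
\le v_{u,y_n}(x^{n-1})^{1/r}$. Since $k$ is a product, it follows that
\[
p_Y(y_n)\Bigl[\sum_{x^n}k(x^n,y^n,z^n)\,v_u(x^n)^{1/r}\Bigr]^r
\le\Bigl[\sum_{x^{n-1}}k(x^{n-1},y^{n-1},z^{n-1})\,
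 v_{u,y_n}(x^{n-1})^{1/r}\Bigr]^r .
\]
Maximize over $z^n$, multiply by $p_{Y^{n-1}}(y^{n-1})$, and sum over $y^n$
and $u$. This gives the first inequality in
\begin{align*}
\sum_u\Gamma_n(v_u)
&\le\sum_{u,y}\Gamma_{n-1}(v_{u,y})
\overset{\rm(a)}{\le}K^{n-1}\max_{x^{n-1}}\sum_{u,y}v_{u,y}(x^{n-1})\\
&=K^{n-1}\max_{x^{n-1}}\sum_u\Gamma_1\bigl(v_u(x^{n-1},\cdot)\bigr)
\overset{\rm(b)}{\le}K^n\max_{x^n}\sum_u v_u(x^n).
\end{align*}
Step (a) is the induction hypothesis for the family indexed by $(u,y)$.
Step (b) is Property~\ref{pr:card}.
\end{IEEEproof}

It remains to compare two single-letter quantities. Let $w$ attain the maximum
in (\ref{eq:K}). Let $\phi(u,y)$ be a maximizing $z$ in the $y$-th term of
$\Gamma_1(w(u|\cdot))$, and put
\begin{equation}\label{eq:h}
h(u,y)=\sum_x k\bigl(x,y,\phi(u,y)\bigr)\,w(u|x)^{1/r},
\qquad\text{so that}\qquad
K=\sum_{u,y}p_Y(y)\,h(u,y)^r .
\end{equation}

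\begin{proposition}\label{pro:compare}
Given $\alpha,\mu\in(0,1]$ and $\lambda>0$, put $b=1+4\bar\alpha\lambda$ and
determine $r\ge1$ and $s\ge0$ by
\begin{equation}\label{eq:param}
b(r-1)=4\alpha\bar\mu\lambda,\qquad brs=4\alpha\mu\lambda .
\end{equation}
Then $\Omega^{(\alpha,\mu,\lambda)}(p_{XY})\le-b\log K_{r,s}$.
\end{proposition}

\begin{IEEEproof}
By (\ref{eq:h}), we obtain a member $q$ of $\mathcal{Q}$ on setting
$Z=\phi(U,Y)$ and
\[
q_{UY}(u,y)=\frac{p_Y(y)\,h(u,y)^r}{K},\qquad
q_{X|UY}(x|u,y)=\frac{k\bigl(x,y,\phi(u,y)\bigr)\,w(u|x)^{1/r}}{h(u,y)},
\]
the second formula being needed only where $h(u,y)>0$. The third term of $L_1$
vanishes because $Z$ is a function of $(U,Y)$. Hence, on the support of $q$,
\begin{align*}
L_1&=\log\frac{q_{UXY}(u,x,y)}{q_{U|X}(u|x)\,p_{XY}(x,y)}
    =L_2+\log\frac{h(u,y)^r}{K\,q_{U|X}(u|x)},\\
L_2&=\frac1r\log w(u|x)-s\,d(x,z)-\log h(u,y).
\end{align*}
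Eliminating $h$ gives the identity
\begin{equation}\label{eq:identity}
L_1+(r-1)L_2+rs\,d(x,z)=\log\frac{w(u|x)}{K\,q_{U|X}(u|x)}.
\end{equation}
Therefore
\begin{align*}
\Omega^{(\alpha,\mu,\lambda)}(p_{XY})
&\overset{\rm(a)}{\le}\lambda\,\E_q\,\omega_q^{(\alpha,\mu)}
\overset{\rm(b)}{\le}b\,\E_q\bigl[L_1+(r-1)L_2+rs\,d(X,Z)\bigr]\\
&\overset{\rm(c)}{=}-b\log K-b\,D(q_{U|X}\|w|q_X)\le-b\log K .
\end{align*}
Step (a) is Jensen's inequality. Step (b) uses (\ref{eq:param}), the bound
$\bar\alpha\lambda\le b$, and
$\E_qL_1=D(q_{UXY}\|q_{U|X}\,p_{XY})\ge0$. Step (c) is (\ref{eq:identity}).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
Since $\sum_m\mathbf{1}_m\equiv1$, Lemma~\ref{lm:holder} and
Proposition~\ref{pro:induction} give
\[
\Pc\le e^{ns\Delta}\,e^{n(1-1/r)R}\,K_{r,s}^{\,n/r}
\]
for all $r\ge1$ and $s\ge0$. This is the first inequality of (\ref{eq:main}).
For the second, fix $(\alpha,\mu,\lambda)$ and take $b,r,s$ as in
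Proposition~\ref{pro:compare}. Then $br=1+4(1-\alpha\mu)\lambda$, and
\[
\FA(R,\Delta|p_{XY})
\ge\frac{-b\log K_{r,s}-b(r-1)R-brs\Delta}{br}
\ge\frac{\Omega^{(\alpha,\mu,\lambda)}(p_{XY})
   -4\alpha\lambda(\bar\mu R+\mu\Delta)}{1+4(1-\alpha\mu)\lambda}.
\]
The supremum of the right side is $F(R,\Delta|p_{XY})$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{co:strong}]
A constant $U$ shows that $R^{(\mu)}\le d_{\max}\le c$. Thus
$\tau=\delta/(2c)$ lies in $(0,1/2]$. Take $r=1+\tau\bar\mu\le3/2$ and
$s=\tau\mu/r$, and let $w,\phi,h$ be as in (\ref{eq:h}). Let $(U,X,Y)$ have
the distribution $w(u|x)p_{XY}(x,y)$, let $Z=\phi(U,Y)$, and put
\[
\imath=\log\frac{w(U|X)}{p_{U|Y}(U|Y)}
      =\log\frac{p_{X|UY}(X|U,Y)}{p_{X|Y}(X|Y)},
\qquad W=\bar\mu\,\imath+\mu\,d(X,Z).
\]
Then $\E W=\bar\mu I(X;U|Y)+\mu\E\,d(X,Z)\ge R^{(\mu)}$. We also have
$\E e^{\imath}\le\E[1/p_{X|Y}(X|Y)]\le|\cX|$ and $\E e^{-\imath}\le1$.
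Convexity of the exponential function therefore gives
$\E e^{|W|}\le\bar\mu(|\cX|+1)+\mu e^{d_{\max}}\le c$.

By Bayes' rule,
$h(u,y)=p_{U|Y}(u|y)^{1/r}\,\E[e^{-\tau W/r}\,|\,U=u,Y=y]$ if
$p_{U|Y}(u|y)>0$, and $h(u,y)=0$ otherwise. Jensen's inequality and the
exponential series now give
\[
K\le\E e^{-\tau W}\le1-\tau\E W+\tau^2\E e^{|W|}
 \le1-\tau R^{(\mu)}+c\tau^2 .
\]
Using $-\log K\ge1-K$ in (\ref{eq:FA}), we obtain
$\FA\ge(\tau\delta-c\tau^2)/r\ge\delta^2/(6c)$.

The set $\cR(p_{XY})$ is closed and convex, and increasing either coordinate
keeps a pair in it. So a nonnegative pair belongs to it exactly when
$\bar\mu R+\mu\Delta\ge R^{(\mu)}$ for all $\mu\in[0,1]$. Hence $\FA>0$
outside $\cR(p_{XY})$. If $\Pc\ge1-\varepsilon$, then Theorem~\ref{th:main}
and the bound just proved force $R^{(\mu)}-\bar\mu R-\mu\Delta\le\kappa_n$ for
every $\mu$. This is the last assertion.
\end{IEEEproof}

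\section*{Appendix}

\subsection*{A. Proof of Property~\ref{pr:card}}

There is nothing to prove if all $v_u$ vanish. Otherwise, by homogeneity,
assume $\max_x\sum_uv_u(x)=1$. After adjoining the function $1-\sum_uv_u$ and
discarding zero functions, we may assume that $\sum_uv_u\equiv1$ and that no
$v_u$ is identically zero. The vectors $(\theta_u)\ge0$ with
$\sum_u\theta_uv_u\equiv1$ then form a bounded polytope, which is defined by
$|\cX|$ linear equations and contains $(1,\ldots,1)$. The linear function
$\sum_u\theta_u\Gamma_1(v_u)$ is maximized at a vertex, and a vertex has at
most $|\cX|$ nonzero coordinates. At that vertex $w(u|x)=\theta_uv_u(x)$ is a
channel with at most $|\cX|$ output letters. Hence
$\sum_u\Gamma_1(v_u)\le\sum_u\Gamma_1(\theta_uv_u)\le K$.
\hfill\IEEEQED

\subsection*{B. The Factor $\bar\mu$ in (\ref{eq:omega})}

Suppose that $\bar\mu L_2$ were replaced by $L_2$ in (\ref{eq:omega}). Let $Y$
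be constant, let $X$ be uniform on $\cX=\cZ=\{0,1\}$, and let $d$ be the
Hamming distortion. For $(\alpha,\mu,\lambda)=(1/5,\,1,\,5/8)$ we would have
$2\lambda\omega_q=\log[2q_X(x)]+\log[2q_{X|UZ}(x|u,z)]+d(x,z)$. By the
Cauchy--Schwarz inequality, every $q$ would satisfy
\[
\bigl(\E_qe^{-\lambda\omega_q}\bigr)^2
\le\E_q\Bigl[\frac1{2q_X(X)}\Bigr]\,
   \E_q\Bigl[\frac{e^{-d(X,Z)}}{2q_{X|UZ}(X|U,Z)}\Bigr]
\le\frac{1+e^{-1}}2 .
\]
Then $F(R,\Delta|p_{XY})$ would be positive for every $R$ whenever
$0<\Delta<\log[2/(1+e^{-1})]$. But at $R=\log2$ the identity code has $\Pc=1$
for every $n$.

\end{document}
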